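\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gr}{\operatorname{Gr}}
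\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Fpbar}{\overline{\mathbf F}_p}
\newcommand{\Zpbar}{\overline{\mathbf Z}_p}

\title[Crystalline lifts via branching]{Crystalline lifts of semisimple Galois representations via branching to Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt, Gee and Kisin showed that the Hodge--Tate weights of a crystalline representation of $\Gal_{\Q_p}$ constrain its reduction through strong linkage. We replace their constraint by a necessary and sufficient condition, which is a branching rule from $\GL_n$ to a Levi subgroup. The criterion holds in every dimension, for regular weights, and for residual representations whose tame characters are pairwise either equal or far apart. For the trivial representation it covers all regular weights in $[0,(p^2-1)/2)$. We deduce that the crystalline and explicit sets of Serre weights of such representations coincide, as Bhatt, Gee and Kisin conjectured.
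\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{The main theorem}
Let $p$ be an odd prime and let $\rhobar:\Gal_{\Q_p}\to\GL_n(\Fpbar)$ be continuous and semisimple. We give the cyclotomic character Hodge--Tate weight $-1$. Bhatt, Gee and Kisin \cite[Thm.~1.2]{BGK} proved that if $\rhobar$ has a crystalline lift with weights $\mu=(\mu_1\ge\dots\ge\mu_n)$, then
\begin{equation}\label{eq:BGK}
\rhobar|_{I_{\Q_p}}\cong\tau(\lambda,w)\quad\text{for some $w\in S_n$ and some dominant $\lambda\uparrow\mu$.}
\end{equation}
The notation is recalled in Section~\ref{sec:serre}. They conjecture that \eqref{eq:BGK} is sufficient for $p$-restricted weights. They also observe that it is not sufficient in general, and leave the correct condition open. We find that condition for a class of residual representations which runs from the generic ones to the trivial one.

Write $\omega_f$ for a fundamental character of niveau $f$. For sufficiently divisible $f$ we have
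\[
\rhobar|_{I_{\Q_p}}\cong\bigoplus_{i=1}^n\omega_f^{-(p^f-1)x_i},\qquad x_i\in\Z_{(p)}\cap[0,1).
\]
We call the $x_i$ the \emph{exponents} of $\rhobar$.

\begin{defn}
We say that $\rhobar$ is \emph{$m$-separated} if a congruence $x_i-x_j\equiv r\pmod p$, with $r\in\Z$ and $|r|\le m$, holds only when $x_i=x_j$ and $r=0$.
\end{defn}

This places no condition on the multiplicities of the characters. A representation which is scalar on inertia is $m$-separated for every $m<p$. At the other extreme, $\tau(\lambda,w)$ is $m$-separated if $m+1<\lambda_i-\lambda_j<p-m-1$ for all $i<j$.

For $c\in\Z$, let $c^\circ$ be the least integer $\ge c$ which is congruent modulo $p$ to one of the $-x_j$. Put
\[
\mu^\circ=(\mu_1^\circ,\dots,\mu_n^\circ),\qquad a=\mu^\circ-\mu,
\]
and let $L\subseteq\GL_n$ be the Levi subgroup centralizing $\mu^\circ$. We write $V(\nu)$ and $V_L(\kappa)$ for the irreducible representations of $\GL_n$ and $L$ in characteristic zero with extremal weights $\nu$ and $\kappa$. Floors and ceilings of vectors are taken entrywise.

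\begin{defn}\label{def:branch}
The pair $(\rhobar,\mu)$ satisfies the \emph{branching condition} if the exponents can be numbered so that $\mu_i^\circ\equiv-x_i\pmod p$ for all $i$, and if, for $0\le r<p$, the representation $V_L(\kappa^{(r)})$ occurs in $V(\nu^{(r)})|_L$, where
\[
\kappa^{(r)}=\lfloor x+a+r/p\rfloor,\qquad \nu^{(r)}=\lfloor(\mu^\circ+r)/p\rfloor .
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $\mu_1\ge\dots\ge\mu_n\ge0$, and put $h=\lfloor\mu_1/(p-1)\rfloor$.
\begin{enumerate}
\item If $\rhobar$ is $2h$-separated and has a crystalline lift with Hodge--Tate weights $\mu$, then $(\rhobar,\mu)$ satisfies the branching condition.
\item If $\rhobar$ is $h$-separated, the $\mu_i$ are distinct, and $(\rhobar,\mu)$ satisfies the branching condition, then $\rhobar$ has a crystalline lift with Hodge--Tate weights $\mu$.
\end{enumerate}
\end{thm}

No genericity is required of $\mu$, which may lie on or next to any number of alcove walls. In fact the statement is simplest in the most degenerate case $x=0$.

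\begin{cor}\label{cor:unram}
Let $\rhobar$ be semisimple and unramified, and let $(p^2-1)/2>\mu_1>\dots>\mu_n\ge0$. Put $\nu=\lceil\mu/p\rceil$ and let $L$ be the centralizer of $\nu$. Then $\rhobar$ has a crystalline lift with weights $\mu$ if and only if $V_L(p\nu-\mu)$ occurs in $V(\nu)|_L$.
\end{cor}

The branching condition is strictly stronger than \eqref{eq:BGK} already for $n=3$; see Example~\ref{ex:fail}.

\subsubsection*{The weight part of Serre's conjecture}
Recall from \cite[\S6.3]{BGK} that Serre weights correspond to those $\mu$ with $1\le\mu_i-\mu_{i+1}\le p$, taken modulo $(p-1,\dots,p-1)$. The set $W^{\mathrm{cris}}(\rhobar)$ consists of the weights in which $\rhobar$ has a crystalline lift, and $W^{\mathrm{explicit}}(\rhobar)$ of those satisfying \eqref{eq:BGK}. Their equality is the local part of \cite[Conj.~1.6]{BGK}.

\begin{thm}\label{thm:serre}
If $\rhobar$ is $n$-separated, then $W^{\mathrm{cris}}(\rhobar)=W^{\mathrm{explicit}}(\rhobar)$. In particular, if $p>n$ this holds for every semisimple $\rhobar$ which is scalar on inertia.
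\end{thm}

We have not been able to remove the separation hypothesis, so we do not settle the conjecture when $\rhobar$ has characters which are distinct but close. We also do not prove sufficiency for irregular weights, and we say nothing about automorphic Serre weights.

\subsubsection*{Rounding the Wach module}
The mod $p$ Wach lattices in the $(\varphi,\Gamma)$-module of $\rhobar$ can move in positive-dimensional families. We therefore modify a Wach module $N$ so that its Sen weights are rounded from $\mu$ to $\mu^\circ$. The reduction of the resulting module $N^\circ$ is rigid. Its Frobenius has poles along two divisors, and these give two filtrations: one of type $\mu^\circ$, and one of type $a$ inside the eigenspaces of the Sen operator. The branching condition says that this pair of filtrations can be semistable for $L$. Necessity follows by semicontinuity.

\subsubsection*{Fixed points of a correspondence}
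For sufficiency, consider the correspondence which sends $N^\circ$ to all the modifications of $\varphi^*N^\circ$ of the above type. Its fixed points in characteristic zero are crystalline representations of weight $\mu$. Those in characteristic $p$ have dimension at most $\binom n2$, by rigidity and a theorem of Emerton and Gee. So we need the fixed locus to have dimension greater than $\binom n2$ at $\rhobar$.

There are two difficulties. The first is to show that the correspondence passes through $\rhobar$ at all. This reduces to an interpolation problem, solved in Proposition~\ref{prop:interp}. The second is that the Sen operator of $N^\circ$ has repeated eigenvalues. The base of the correspondence therefore has the singularities of a nilpotent orbit closure, and one cannot count equations. Lemma~\ref{lem:height} supplies the missing inequality, using the $F$-rationality of the base and Bhatt's theorem on absolute integral closures.

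\subsubsection*{Earlier work}
For $n=2$ the converse to \eqref{eq:BGK} follows from the Breuil--M\'ezard conjecture, as noted in \cite{BGK}. Explicit lifts in restricted weights are studied in \cite{GHS}. For sufficiently generic $\rhobar$, the equality in Theorem~\ref{thm:serre} follows from \cite{BGK} and the local models of \cite{LLHLM}. Littlewood--Richardson coefficients arise from colliding flag varieties in the work of Bartlett \cite{Bar} and Pham--Yin \cite{PY}. Over $\Q_p$ their results concern weights with $\mu_1-\mu_n\le p$.

Several of our methods are borrowed. Flatness is proved by comparing a count of equations with a dimension bound modulo $p$ in, for example, \cite{BLHL}. Boixeda Alvarez \cite{BA} detects torus fixed points by a nonvanishing determinant on an attracting cell, as we do in Proposition~\ref{prop:zero}. Our interpolation argument combines Belkale's dimension count \cite{Bel} with the Wronskian argument of Eisenbud and Harris \cite{EH}. Lemma~\ref{lem:height} is a form of the colon-capturing technique of Hochster and Huneke.

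\subsubsection*{A guide to the paper}
Sections~\ref{sec:interp} and~\ref{sec:corr} contain the algebraic geometry and commutative algebra. Section~\ref{sec:wach} sets up Wach modules and proves the dimension bound modulo $p$. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}, and Theorem~\ref{thm:serre} in Section~\ref{sec:serre}.

\section{Branching and interpolation}\label{sec:interp}

\subsection{Pairs of filtrations}

\begin{para}
Partition $\{1,\dots,n\}$ into \emph{blocks}, and let $L\subseteq\GL_n$ be the corresponding Levi subgroup. Let $\kk$ be an algebraically closed field. A subspace of $\kk^n$ is \emph{graded} if it is stable under the centre of $L$. Fix $\kappa,\nu\in\Z^n$ with $\nu$ dominant. We call $\kappa$ \emph{$L$-regular} if its entries in each block are distinct.

For $g\in\GL_n(\kk)$, consider the decreasing filtration $F^j=\langle ge_i:\nu_i\ge j\rangle$ and the increasing filtration $F_j=\langle e_i:\kappa_i\le j\rangle$. For a subspace $U$, let $\nu_g(U)$ and $\kappa(U)$ be the sums of the jumps of the two induced filtrations. We call $g$ \emph{semistable} if $\nu_g(U)\le\kappa(U)$ for all graded $U$, with equality for $U=\kk^n$.
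\end{para}

\begin{para}\label{para:cells}
Suppose that $\kappa$ is $L$-regular. Let $\phi_1,\dots,\phi_n$ be the rows of $g^{-1}$, and let $U$ be graded. Let $I(U)$ be the set of $i$ such that $e_i^\vee|_U$ is not a combination of the $e_{i'}^\vee|_U$ with $i'$ in the same block and $\kappa_{i'}>\kappa_i$. Let $K_g(U)$ be the set of $j$ such that $\phi_j|_U$ is not a combination of the $\phi_{j'}|_U$ with $j'>j$. If these sets are $I$ and $K$, then
\[
\nu_g(U)-\kappa(U)=\deg(I,K):=\sum_{j\in K}\nu_j-\sum_{i\in I}\kappa_i .
\]
The graded $U$ with $I(U)=I$ form a Schubert cell $X_I$ in a product of Grassmannians. Its dimension is the number of pairs $i\in I$, $i'\notin I$ in a common block with $\kappa_{i'}<\kappa_i$. For fixed $U$, the $g$ with $K_g(U)=K$ form an irreducible variety of codimension
\[
c_K=\#\{j<j':j\in K,\ j'\notin K\}.
\]
Thus the variety $\cJ_{I,K}$ of pairs $(g,U)$ with invariants $(I,K)$ is irreducible, of dimension $n^2+\dim X_I-c_K$.
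\end{para}

\begin{lem}\label{lem:git}\leavevmode
\begin{enumerate}
\item If $V_L(\kappa)$ occurs in $V(\nu)$, then the general $g$ is semistable, in any characteristic.
\item If a semistable $g$ exists in characteristic zero, then $V_L(\kappa)$ occurs in $V(\nu)$.
\item If $\kappa$ is an $L$-regular weight of $V(\nu)$ and $\nu_j-\nu_{j+1}\le1$ for all $j$, then $V_L(\kappa)$ occurs in $V(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(F^\bullet,F_\bullet)$ is a point of the product of a flag variety of $\GL_n$ and one of $L$. This product carries an ample $L$-linearized line bundle, whose $m$th power has sections $V(m\nu)^\vee\otimes V_L(m\kappa)$ in characteristic zero. By the Hilbert--Mumford criterion, our semistability is that of geometric invariant theory.

A nonzero invariant section can be scaled to be integral and nonzero modulo $p$. As $L$ is transitive on the second factor, this proves (1). In (2), some $V_L(m\kappa)$ with $m\ge1$ occurs in $V(m\nu)$. After a twist by the determinant, this multiplicity is a Littlewood--Richardson coefficient with one factor for each block. So we may take $m=1$, by the saturation theorem (\cite{KT}; for several factors see \cite{DW,Bel}).

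For (3), suppose that $\cJ_{I,K}$ dominates $\GL_n$, so that $\dim X_I\ge c_K$. Let $r=|I|$, and let $\Sigma(\cdot)$ denote the sum of the $r$ smallest entries of a vector. The three hypotheses give, in turn,
\[
\sum_I\kappa_i-\dim X_I\ \ge\ \Sigma(\kappa)\ \ge\ \Sigma(\nu)\ \ge\ \sum_K\nu_j-c_K .
\]
Hence $\deg(I,K)\le0$. The general $g$ is therefore semistable, and (2) applies.
\end{proof}

\subsection{The interpolation problem}
Now let $\kk=\Fpbar$, let $v$ be a variable, and put $t=1+v$ and $\partial=d/dv$. For $\eta\in\kk$, write $t^\eta=\sum_{j<p}\binom\eta j v^j\in\kk[v]/v^p$. For $\eta\in\kk^n$, the same symbol denotes the corresponding diagonal matrix.

\begin{prop}\label{prop:interp}
Suppose that $\kappa$ is $L$-regular, that $V_L(\kappa)$ occurs in $V(\nu)$, and that $\nu_1-\nu_n<p$. Put $d_i=\nu_1-\kappa_i$ and $o_j=\nu_1-\nu_j$; these lie in $[0,p-1]$. Let $\eta\in\kk^n$ be constant on blocks, with $\eta_i-\eta_{i'}\notin\F_p$ for $i,i'$ in different blocks. Then for general $g$ there is no nonzero vector $f=(f_i)$ such that
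\begin{equation}\label{eq:interp}
f_i\in\langle t^{-1},\dots,t^{-d_i}\rangle\ \text{ for all }i,\qquad \phi_j(t^\eta f)\equiv0\pmod{v^{o_j}}\ \text{ for all }j.
\end{equation}
\end{prop}

\begin{proof}
Let $U(f)$ be the smallest graded subspace containing all the coefficients of $f$. Let $\mathcal I_{I,K}$ be the variety of solutions $(g,f)$ with $f\ne0$ and $(g,U(f))\in\cJ_{I,K}$. Its nonempty fibres over $\GL_n$ are stable under scaling $f$, so they have positive dimension. It is therefore enough to show that $\dim\mathcal I_{I,K}\le n^2$ whenever $\cJ_{I,K}$ dominates $\GL_n$. Put $r=|I|$.

\emph{Step 1: $\dim\cJ_{I,K}\le n^2-\deg(I,K)$.} Let $g$ be general, hence semistable by Lemma~\ref{lem:git}. Let $Z$ be the closure of a component of the fibre over $g$, and put $m=\dim Z$. If $m>0$, the complement of the affine open subset $Z\cap X_I$ has dimension $m-1$. On that complement $\kappa(U)<\sum_I\kappa_i$, because $\kappa$ is $L$-regular. Repeating the argument, we find $U'\in Z$ with $\kappa(U')\le\sum_I\kappa_i-m$. By semicontinuity $\nu_g(U')\ge\sum_K\nu_j$. Semistability now gives $m\le-\deg(I,K)$.

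\emph{Step 2: Wronskians.} Fix $U\in X_I$. A vector $f$ with $U(f)=U$ is determined by $(f_i)_{i\in I}$, and the entries of this tuple in any one block are linearly independent. Put
\[
W(f)=\det\bigl((t\partial+\eta_i)^jf_i\bigr)_{0\le j<r,\ i\in I}.
\]
We claim that $W(f)\ne0$, and that the tuples for which $W(f)$ vanishes to order at least $c$ at $v=0$ form a set of dimension at most $\sum_Id_i-c$.

Up to a scalar, $W(f)$ depends only on the span of the $f_i$ in each block. In each span choose a basis with distinct degrees in $t^{-1}$. The leading coefficient of $W(f)$ is then a Vandermonde determinant in elements $\eta_i-e_i$, where $e_i\in[1,p-1]$ is the degree of the $i$th basis vector. These elements are distinct, so $W(f)\ne0$.

Now stratify the tuples by the sets of degrees which occur in these spans. Each stratum has dimension at most $\sum_Id_i$, and maps onto a product $\Omega$ of Schubert cells with isomorphic fibres. On the closure $\overline\Omega$, the Wronskian is multilinear in the Pl\"ucker coordinates and nowhere zero. Its values lie in the span of $\dim\Omega+1$ consecutive powers of $t$. It therefore defines a finite morphism $\overline\Omega\to\mathbf P^{\dim\Omega}$, and the claim follows.

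\emph{Step 3: orders of vanishing.} Identify $U$ with $\kk^I$. Let $\theta=v\partial+\eta v/t$ act on $U[[v]]$, and let $\Lambda$ be the $\kk[[v]]$-span of all the $\theta^jf$. Since
\[
\det(f,\theta f,\dots,\theta^{r-1}f)=(v/t)^{\binom r2}W(f),
\]
this is a lattice. Let $s_1\ge\dots\ge s_r$ be its elementary divisors. The space $\Lambda/v\Lambda$ is a cyclic $\kk[\theta]$-module, so $f,\dots,\theta^{r-1}f$ is a basis of $\Lambda$. Hence $W(f)$ vanishes to order $\sum s_b-\binom r2$.

The number of $b$ with $s_b=e$ is the dimension of the $e$th graded piece of $\Lambda/v\Lambda$ for the filtration induced by the $v^eU[[v]]$. This piece is cyclic, and $\theta$ acts on it by the scalar $e$. So the $s_b$ are distinct.

Write $t^\eta f=\sum_{e<p}F_ev^e$. Modulo $v^p$, multiplication by $t^\eta$ turns $\theta$ into $v\partial$, and so turns $\Lambda$ into the module generated by the $F_ev^e$. Thus for $o\le p$ the span of $F_0,\dots,F_{o-1}$ has dimension $\#\{b:s_b<o\}$.

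\emph{Step 4: counting.} Let $o'_1\ge\dots\ge o'_r$ be the $o_j$ with $j\in K$. The forms $\phi_j|_U$ with $j\in K$ are a basis of $U^\vee$. The map sending $g$ to this basis has isomorphic fibres, because the stabilizer of $U$ permutes the bases transitively. By Step 3, for fixed $f$ the congruences \eqref{eq:interp} impose
\[
c(s)=\#\{(b,b'):s_{b'}<o'_b\}
\]
independent linear conditions on the basis. A basis satisfying them exists only if $s_b\ge o'_b$ for all $b$. For each pair $b<b'$, either $s_{b'}<o'_b$ or $s_{b'}\in[o'_b,s_b)$. As the $s_{b'}$ are distinct, we get
\[
\tbinom r2\le c(s)+\sum_b(s_b-o'_b).
\]
By Steps 2 and 3, the part of $\mathcal I_{I,K}$ with given $(s_b)$ has dimension at most
\begin{align*}
\dim\cJ_{I,K}+\sum_Id_i-\Bigl(\sum_bs_b-\tbinom r2\Bigr)-c(s)
&\le\dim\cJ_{I,K}+\sum_Id_i-\sum_Ko_j\\
&=\dim\cJ_{I,K}+\deg(I,K).
\end{align*}
By Step 1, this is at most $n^2$.
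\end{proof}

\section{Correspondences on $F$-rational singularities}\label{sec:corr}

From now on $\F$ is a sufficiently large finite field and $\cO=W(\F)$.

\subsection{A height inequality}
We use the following theorem of Bhatt \cite{Bh}. If $R$ is a complete Noetherian local domain of mixed characteristic, with absolute integral closure $R^+$, then every system of parameters of $R/p$ is a regular sequence on $R^+/p$. We also use that a complete $F$-rational local ring is a normal domain whose parameter ideals are contracted from every finite extension domain, and that $F$-rationality lifts from a quotient by a nonzerodivisor \cite[\S4]{HH}.

\begin{lem}\label{lem:height}
Let $B$ be a complete local Gorenstein flat $\cO$-algebra of dimension $d+1$, with residue field $\F$, such that $B/p$ is $F$-rational. Let $R$ be a complete Noetherian local domain, flat over $\cO$, and let $s,t:B\to R$ be local maps of $\cO$-algebras. Suppose that $\fp$ is a prime of $R$ which contains $t(\mathfrak m_B)$, and that $s$ induces a finite injection $B/p\to R/\fp$.

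Let $g_1,\dots,g_c\in\fp$, and let $I$ be the ideal generated by the $g_i$ and all the $s(f)-t(f)$ with $f\in B$. If $I$ contains a power of $p$, then $\operatorname{ht}I\le d+c$.
\end{lem}

\begin{proof}
Write $B$ as a finite free algebra over $B_0=\cO[[z_1,\dots,z_d]]$. Put $B^e=B\widehat\otimes_\cO B$ and $y_i=z_i\otimes1-1\otimes z_i$. Then $y$ is a regular sequence, so the Koszul complex $K(y)$ resolves $B\otimes_{B_0}B$.

As $B$ is Gorenstein, $\operatorname{Hom}_{B_0}(B,B_0)$ is free of rank one over $B$. Choose dual bases $(f_i)$ and $(f_i^*)$ of $B$ for the pairing given by a generator, and put $\delta=\sum f_i\otimes f_i^*$. In $B\otimes_{B_0}B$, the ideal of the diagonal kills $\delta$. So in the derived category the map $\delta:B^e\to K(y)$ factors through $B$.

Base change along $(s,t):B^e\to R^+$. We find that $\delta:R^+\to K(y,g;R^+)$ factors through $(B\otimes^{\mathbf L}_{B^e}R^+)\otimes K(g)$. The cohomology of the latter is killed by $I$. Hence $\delta$ factors through $R\Gamma_IK(y,g;R^+)$.

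Suppose that $\operatorname{ht}I>d+c$. By Bhatt's theorem, $I$ contains an $R^+$-regular sequence of length $d+c+1$, beginning with a power of $p$. Then $R\Gamma_IK(y,g;R^+)$ lies in positive degrees, so $\delta\in(y,g)R^+$.

Now reduce modulo a prime of $R^+$ above $\fp$. The quotient is an integral extension domain of $B/p$. The $g_i$ map to zero, $y_i$ maps to $z_i$, and $\delta$ maps to $\sum\overline{f_i^*}f_i$, where the bar denotes the image in $\F$. By $F$-rationality, this element vanishes in $B/(p,z)$. But the $f_i$ are a basis of $B/(p,z)$, and some $f_i^*$ is a unit. This is a contradiction.
\end{proof}

\subsection{Matrices with repeated eigenvalues}\label{ss:sheet}
Let $L\subseteq H$ be Levi subgroups of $\GL_{n,\cO}$ containing the diagonal torus. Let $\fh=\operatorname{Lie}H$, and let $\fz$ be the centre of $\operatorname{Lie}L$. Choose a parabolic subgroup $Q\subseteq H$ with Levi factor $L$ and nilradical $\mathfrak n$. The smooth $\cO$-scheme $\widetilde\cS=H\times^Q(\fz\oplus\mathfrak n)$ has a natural proper map $(M,\xi)$ to $\fh\times\fz$. Put $\cS=\Spec\Gamma(\widetilde\cS,\cO)$.

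The scheme $\cS$ is finite over $\fh\times\fz$, and flat over $\cO$ with geometrically irreducible fibres. Over the locus where $\xi$ takes distinct values on distinct blocks, it is the closed subscheme of pairs $(M,\xi)$ with $M$ conjugate to $\xi$ under $H$.

\begin{lem}\label{lem:sheet}
Let $\xi_0\in\fz(\F)$ be central in $\fh$. There is a unique point $m_0\in\cS$ above $(\xi_0,\xi_0)$, and $B=\widehat\cO_{\cS,m_0}$ satisfies the hypotheses of Lemma~\ref{lem:height}.
\end{lem}

\begin{proof}
The fibre of $\widetilde\cS\to\fz$ over $\xi_0$ is $T^*(H/Q)_\F$. It maps onto the translate by $\xi_0$ of a nilpotent orbit closure $Y$. Mehta and van der Kallen \cite{MvdK} show that $Y$ is normal and Gorenstein, and that the derived pushforward of the structure sheaf of $T^*(H/Q)_\F$ is $\cO_Y$. Since $\widetilde\cS$ is flat over $\fz$, cohomology and base change shows that the fibre of $\cS\to\fz$ over $\xi_0$ is $Y$, and that $\cS\to\fz$ is flat along $Y$. Thus $m_0$ is the vertex of $Y$, and $B$ is Gorenstein.

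By Lusztig's embedding, which is valid in all characteristics \cite[Thm.~5.2.2]{KLMW}, the variety $Y$ is open in a Schubert variety of the affine Grassmannian of $H$. These Schubert varieties are globally $F$-regular \cite{Ca}. So $\widehat\cO_{Y,m_0}$ is $F$-rational. It is the quotient of $B/p$ by a regular sequence, so $B/p$ is $F$-rational too.
\end{proof}

\section{Wach modules}\label{sec:wach}

\subsection{Notation}
Give $\Z_p[[T]]$ its usual actions of $\varphi$ and $\Gamma=\Z_p^\times$. Let $X=T+\cdots$ be the Lubin--Tate coordinate with $\varphi(X)=pX+X^p$. The invariants of the torsion subgroup of $\Gamma$ are $S=\Z_p[[u]]$, where $u=X^{p-1}$. Put $E=u+p$ and $q=1+p$, and let $\gamma\in\Gamma$ correspond to $q$. Since $\gamma(X)$ is the formal group sum of $X$ and $XE$, we have
\begin{equation}\label{eq:gamma}
\varphi(u)=uE^{p-1},\qquad \gamma(u)=u-uE\alpha,\qquad \alpha\equiv1\pmod{(p,u)}.
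\end{equation}
Put $\Pi=E\varphi(E)$. Both factors are distinguished polynomials in $u$, and $\gamma$ multiplies each by an element of $1+uS$.

For a complete Noetherian local $\Z_p$-algebra $R$, write $S_R=R[[u]]$. A \emph{$\gamma$-module} is a finite free $S_R$-module with a semilinear action of $\gamma$ which is trivial modulo $u$. In a basis, $\gamma$ has matrix $G=1+uA$. The $R$-linear operator $\Theta=(\gamma-1)/u$ preserves the module, and also its multiples by arbitrary integer powers of $E$ and $\varphi(E)$. The operator $\gamma-1$ is topologically nilpotent, so the action extends continuously to $1+p\Z_p$.

\begin{para}\label{para:graded}
Let $C$ be a field containing $\Q_p$. The element $\log(1+T)$ has a simple zero along $E=0$, so $\gamma(E)/E\equiv q\pmod E$. Hence $C[[E]]$ has a uniformizer $\ell$ with $\gamma(\ell)=q\ell$.

If $\gamma$ acts semilinearly on a free $C[[E]]$-module, and trivially modulo $E$, then the module has a basis of invariants. The $\gamma$-stable lattices in its generic fibre are those generated by $\sum_j\ell^{-j}F^j$, for a decreasing filtration $F^\bullet$ on the invariants. On the reduction of such a lattice modulo $E$, the action of $\gamma$ is semisimple, with eigenvalues $q^{-j}$ for the jumps $j$ of $F^\bullet$.
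\end{para}

\begin{para}\label{para:berger}
Let $\cO'$ be the ring of integers of a finite extension of $\Q_p$. A \emph{Wach module} over $\cO'$ is a $\gamma$-module $N$ with an equivariant isomorphism $\varphi^*N[1/E]\cong N[1/E]$. By Berger \cite[\S III.4]{Be1}, after taking invariants under the torsion subgroup of $\Gamma$, Wach modules are equivalent to $\cO'$-lattices in crystalline representations. The $(\varphi,\Gamma)$-module of the lattice is the $p$-adic completion of $N[1/u]$. The Hodge--Tate weights $\mu$ are the jumps of the filtration attached by \ref{para:graded} to $N$, viewed as a lattice in the generic fibre of $\varphi^*N$ at $E$. In particular, $\gamma$ has eigenvalues $q^{-\mu_i}$ on $(N/E)[1/p]$.
\end{para}

\begin{para}\label{para:tame}
Put $b_i=\lfloor px_i\rfloor\in[0,p-1]$. By the description of the irreducible objects in \cite{Be2}, the $(\varphi,\Gamma)$-module $D$ of $\rhobar$ has a basis $e_1,\dots,e_n$ over $\F((u))$ with
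\[
\varphi(e_i)\in\F^\times u^{b_i}e_{w(i)},\qquad \gamma(e_i)=(\gamma(u)/u)^{x_i}e_i.
\]
Here $w$ is a permutation with $x_{w(i)}=px_i-b_i$. Let $\overline P$ and $\overline G=1+u\overline A$ be the matrices of $\varphi$ and $\gamma$, and put $D^\circ=\bigoplus\F[[u]]e_i$.

Define a valuation on $D$ by $\val(\sum f_ie_i)=\min(\operatorname{ord}_uf_i+x_i)$. Then $\val(\varphi f)=p\val(f)$, and $D^\circ=\{\val\ge0\}$. By \eqref{eq:gamma},
\begin{equation}\label{eq:theta}
\Theta(u^je_i)\equiv-(j+x_i)u^je_i\pmod{u^{j+1}D^\circ}.
\end{equation}
\end{para}

\subsection{Truncation}
Put $m=p^2$ and $J=(uE)^{2m+1}$. Let $\cA$ be the affine space over $\cO$ with $\cA(R)=\Mat_n(R[u]/J)$. Let $\Gr$ be the projective $\cO$-scheme of $R[u]$-submodules of $\Pi^{-m}R[u]^n/\Pi^mR[u]^n$ whose quotient is locally free over $R$. For complete local $R$, its points are the lattices $\Lambda=P^{-1}S_R^n$ with $P,P^{-1}\in\Pi^{-m}\Mat_n(S_R)$.

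For such a matrix $P$, and for $A\in\Mat_n(S_R)$, put
\[
\Psi_P(A)=u^{-1}\bigl(P\,\varphi(1+uA)\,\gamma(P)^{-1}-1\bigr)\in\Mat_n(S_R[1/\Pi]).
\]
This matrix is integral exactly when $\Lambda$ is stable under $\Theta$, for the action of $\gamma$ with matrix $\varphi(1+uA)$. In that case $\gamma$ acts on $\Lambda$ with matrix $1+u\Psi_P(A)$. The equation $\Psi_P(A)=A$ says that $P$ and $1+uA$ define commuting actions of $\varphi$ and $\gamma$.

\begin{lem}\label{lem:trunc}
The class of $\Psi_P(A)$ modulo $J\Mat_n(S_R)$ depends only on $A$ modulo $J$. If $\Psi_P(A)\equiv A\pmod J$, then there is a unique $A^*\equiv A\pmod J$ with $\Psi_P(A^*)=A^*$.
\end{lem}

\begin{proof}
We have $\Psi_P(A+JZ)-\Psi_P(A)=E^{p-1}\varphi(J)P\varphi(Z)\gamma(P)^{-1}$, and $J\Pi^{2m+1}$ divides $\varphi(J)$. This proves the first claim. It also shows that $\Psi_P$ is a contraction of $A+J\Mat_n(S_R)$, which proves the second.
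\end{proof}

\subsection{A dimension bound modulo $p$}\label{ss:bound}
Put $\overline\Lambda=\overline P^{-1}\F[[u]]^n=\bigoplus u^{-b_i}\F[[u]]$. Over the complete local ring of $\Gr$ at $\overline\Lambda$, write the universal lattice as $P_0^{-1}S^n$, with $P_0$ lifting $\overline P$. Let $R_0$ be the complete local ring of $\cA\times\Gr$ at $(\overline A,\overline\Lambda)$, with the entries of two matrices $Z_0,Z_1$ adjoined as formal variables. Over $R_0$ put
\[
P=(1+Z_0+uZ_1)P_0 .
\]

\begin{prop}\label{prop:bound}
Suppose that $\rhobar$ is $h$-separated. Let $R$ be a quotient of $R_0/p$ over which $\varphi(E)^hP$ is integral and $\Psi_P(A)\equiv A\pmod J$. Then $\dim R\le\binom n2+2n^2$.
\end{prop}

\begin{proof}
We may assume that $R$ is reduced. By Lemma~\ref{lem:trunc}, the matrices $P$ and $1+uA^*$ define an \'etale $(\varphi,\Gamma)$-module over $R((u))$. The action of $\Gamma$ is continuous for the discrete topology on $R$, because in characteristic $p$ the operator $\gamma-1$ raises the $u$-adic filtration.

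Thus $\Spec R$ maps to the reduced Emerton--Gee stack $\mathcal X_{n,\mathrm{red}}$, which is algebraic of dimension $\binom n2$ \cite[Thm.~1.2.1]{EG}. The framed deformation ring $R^\square_{\rhobar}$ is versal for $\mathcal X_n$ \cite[Prop.~3.6.3]{EG}. Its quotient corresponding to $\mathcal X_{n,\mathrm{red}}$ has dimension at most $n^2+\binom n2$; compare the proof of \cite[Thm.~4.8.14]{EG}.

Let $R^\square$ be the power series ring in $n^2$ variables over $R$ which classifies bases of the associated Galois representation lifting the given basis of $\rhobar$. The map $R^\square_{\rhobar}\to R^\square$ factors through the quotient just described. It therefore suffices to show that the tangent space of its closed fibre has dimension at most $2n^2$.

A tangent vector to this fibre identifies the $(\varphi,\Gamma)$-module over $\F[\epsilon]$ with $D[\epsilon]$. It carries the given basis to $(1+\epsilon C)e_j$ for some $C\in\Mat_n(\F((u)))$, and it is determined by $C$. The conditions on $\varphi$ and $\gamma$ give
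\[
\overline P\varphi(C)-C\overline P\in u^{-ph}\Mat_n(\F[[u]]),\qquad \overline G\gamma(C)-C\overline G\in u\Mat_n(\F[[u]]).
\]
Let $v_0=\min_j\val(Ce_j)$. The first condition gives $pv_0\ge\min(v_0,-ph)$, so $v_0\ge-h$. Hence the entries of $C$ have poles of order at most $h$. If $C_{ij}$ has a pole of exact order $r\ge1$, the coefficient of $u^{1-r}$ in the second condition gives $x_i-x_j\equiv r\pmod p$. This contradicts separation, so $C$ is integral.

Suppose finally that $u^2$ divides $C$. We have $P=(1+\epsilon C')\overline P$, where $C'=\overline P\varphi(C)\overline P^{-1}-C$ has the same $u$-adic order as $C$. So $\Lambda$ is constant, $P_0=\overline P$, and $\epsilon C'=Z_0+uZ_1$. This forces $C'=0$, and then $C=0$. Thus $C\bmod u^2$ determines the tangent vector.
\end{proof}

\section{Reductions of crystalline representations}\label{sec:nec}

In this section we prove Theorem~\ref{thm:main}(1). Let $N$ be the Wach module of a crystalline lift of $\rhobar$ over $\cO'$, and write $S'=S_{\cO'}$. We may assume that $\cO'$ has residue field $\F$. A bar denotes reduction to $\F$.

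\begin{lem}\label{lem:round}
There is a $\gamma$-module $N^\circ$ with $N\subseteq N^\circ\subseteq E^{-h}N$ whose reduction is $D^\circ$.
\end{lem}

\begin{proof}
The lattice $\overline N\subset D$ is stable under $\varphi$, so it lies in $\{\val\ge0\}=D^\circ$. Its dual is stable under $u^{\mu_1}\varphi$, so the dual valuation is at least $-\mu_1/(p-1)$ on it. Hence $u^hD^\circ\subseteq\overline N$.

Starting from $N_h=N$, we lift $\overline N_j=\overline N+u^jD^\circ$ to a $\gamma$-module $N_j$ by descending induction. By \eqref{eq:theta}, the eigenvalues of $\Theta$ on $\overline N_{j-1}/\overline N_j$ have the form $-(j-1+x_i)$. Those on $u^{-1}\overline N_j/\overline N_{j-1}$ have the form $-(j'+x_i)$ with $-1\le j'\le j-2$. The two sets are disjoint by separation. So $\overline N_{j-1}/\overline N_j$ lifts to a $\Theta$-stable $\cO'$-summand of $E^{-1}N_j/N_j$. Its preimage is $N_{j-1}$. Take $N^\circ=N_0$.
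\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \ref{para:graded}, the modules $N$ and $N^\circ$ correspond at $E$ to two filtrations of one vector space. Split these simultaneously. Then $N$ has a local basis $\ell^{-\mu_i}v_i$, and $N^\circ$ has a local basis $\ell^{-\mu_i-a_i}v_i$, with $v_i$ invariant and $0\le a_i\le h$.

Let $M$ be the action of $\Theta$ on $N^\circ/E$. Its eigenvalues are $(1-q^{-\mu_i-a_i})/p\equiv\mu_i+a_i\pmod p$, and $\overline M=\operatorname{diag}(-x_i)$. So we can number the exponents with $\mu_i+a_i\equiv-x_i$. By separation $\mu_i+a_i=\mu_i^\circ$, so $a$ has its previous meaning. The space $V=(N^\circ/E)[1/p]$ is graded by the eigenspaces of $M$, and these correspond to the blocks of $L$.

\emph{Step 1: a normal form.} Lift $(e_i)$ to a basis of $N^\circ$, so that $\gamma$ has matrix $1+uA$ with $A\equiv M\pmod E$. Suppose that $h\ge1$. We look for a change of basis $g=1+EZ$ with
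\[
\Theta(g)+A\gamma(g)-gM\equiv0\pmod{u^{h+1}E^h}.
\]
After division by $E$, this is a square inhomogeneous linear system in $Z$ modulo $u^{h+1}E^{h-1}$. Its reduction is triangular, with diagonal entries $-(j+x_i-x_{i'})$ for $1\le j\le2h$. These are nonzero by separation, so there is a solution. In the new basis $A\equiv M\pmod{u^{h+1}E^h}$.

Put $k=\mu_1+h$. Then $k\le(p-1)(h+2)$, and so
\begin{equation}\label{eq:normal}
A\equiv M\pmod{E^h},\qquad \varphi(1+uA)\equiv1+\varphi(u)M\pmod{uE^k\varphi(E)^h}.
\end{equation}
If $h=0$, then $k<p-1$ and \eqref{eq:normal} holds without any change of basis.

Let $P$ be the matrix of $\varphi$ on $N^\circ$, and put $\Lambda=P^{-1}S'^n$. Then
\[
\varphi(E)^hS'^n\subseteq\varphi^*N\subseteq\Lambda\subseteq E^{-k}S'^n .
\]
The reduction of $\Lambda$ is still $\bigoplus u^{-b_i}\F[[u]]$, since $\varphi(\overline g)\equiv1\pmod{u^p}$.

\emph{Step 2: two submodules.} Let $U\subseteq V$ be graded, and put $U_0=U\cap\cO'^n$. In the finite free $\cO'$-module $\cM=E^{-k}S'^n/\varphi(E)^hS'^n$, let $\cM_\Lambda$ and $\cM_U$ be the images of $\Lambda$ and $U_0\otimes E^{-k}S'$. Both are saturated, and both are stable under $\Theta$, the second by \eqref{eq:normal}. Fix $0\le r<p$. We count the eigenvalues of $\Theta$ congruent to $-r$ on their intersection, first over $\F$ and then in characteristic zero.

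The space $\overline U_0$ is stable under $\overline M$, so it is graded by the values of $x_i$. On $u^j$ the eigenvalue of $\Theta$ is $-j$. Put $\beta_i=\lfloor(b_i+r)/p\rfloor=\lfloor x_i+r/p\rfloor$, which is constant on blocks. The count for $\overline\cM_\Lambda\cap\overline\cM_U$ is
\begin{equation}\label{eq:modp}
h\dim U+\beta(U),
\end{equation}
where $\beta(U)$ is the trace of the central element $\beta$ on $U$.

After inverting $p$, the module $\cM$ is the sum of its parts at $E$ and at $\varphi(E)$. At $E$, identify $V$ with the invariants as in \ref{para:graded}. Then $\Lambda$ is given by a filtration $F^\bullet$ of $V$ with jumps $\mu^\circ$, and $\cM_U$ is $\bigoplus_{-k\le j<0}\ell^jU$. The eigenvalue of $\Theta$ in degree $j$ is $(1-q^j)/p\equiv-j$. So each jump $c$ of $F^\bullet$ on $U$ contributes $\lfloor(c+r)/p\rfloor$. Call the sum of these contributions $\nu^{(r)}(U)$.

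At $\varphi(E)$, the intersection is $\varphi^*Y[1/p]$, where $Y$ is the intersection of the images of $N$ and $U_0\otimes S'$ in $N^\circ/E^h$. The operator $\Theta$ acts by $-j$ on $u^j\varphi^*\overline Y/u^{j+1}\varphi^*\overline Y$. Each cyclic summand of $\varphi^*\overline Y$ has length divisible by $p$. So every residue class occurs exactly $\operatorname{rank}_{\cO'}Y$ times.

To compute this rank, write $(N^\circ/E^h)[1/p]=\bigoplus_{0\le j<h}\ell^jV$. By separation, distinct summands have no eigenvalue of $\gamma$ in common, so every $\gamma$-stable subspace respects the decomposition. The image of $N$ is $\bigoplus\ell^jF_j$, for an increasing graded filtration $F_\bullet$ with jumps $a$. The image of $U_0\otimes S'$ is $\bigoplus\ell^jU$. Hence $\operatorname{rank}Y=h\dim U-a(U)$, where $a(U)$ is the sum of the jumps of $F_\bullet$ on $U$.

\emph{Step 3: conclusion.} Pass to the summand of $\cM$ on which the eigenvalues of $\Theta$ are congruent to $-r$. The dimension of an intersection of saturated submodules can only grow on reduction. Comparing with \eqref{eq:modp}, we obtain
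\[
\nu^{(r)}(U)\le a(U)+\beta(U)=\kappa^{(r)}(U),
\]
with equality for $U=V$. The two filtrations do not depend on $U$, so they form a semistable pair of type $(\nu^{(r)},\kappa^{(r)})$. Lemma~\ref{lem:git}(2) completes the proof.
\end{proof}

\section{Construction of crystalline lifts}\label{sec:suff}

In this section we assume the hypotheses of Theorem~\ref{thm:main}(2).

\subsection{The correspondence}

\begin{para}\label{para:bounds}
We begin with some bounds. Since $a=\kappa^{(0)}$ is a weight of $V(\nu^{(0)})$, we have $p\max a_i\le\mu_1+\max a_i$. Hence
\[
0\le a_i\le h<p,\qquad 0\le\mu_i^\circ<p(h+1).
\]
If the $x_i$ are all equal, then $p$ divides $\mu_1^\circ-\mu_n^\circ$. If they are not, then separation gives $2h+2\le p$. In both cases $\mu_1^\circ-\mu_n^\circ\le p(p-1)$. Thus $\nu_1^{(r)}-\nu_n^{(r)}<p$ for all $r$. Each $\kappa^{(r)}$ is $L$-regular, because the $\mu_i$ are distinct.
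\end{para}

\begin{para}
Let $H$ be the centralizer of $x$. It contains $L$, and $b$ is central in it. Form $\cS$ as in \S\ref{ss:sheet}, and apply Lemma~\ref{lem:sheet} with $\xi_0=-x\bmod p$. This gives $m_0$ and $B$; write $\dim B=d+1$.

Let $\cU$ be the scheme of invertible matrices whose projection to $\fh$ is the identity. Let $\cA_1$ be the affine space of matrices modulo $J/E$. Put
\[
\cB=\cS\times\cU\times\cA_1,\qquad c=\dim_\cO(\cU\times\cA_1).
\]
We map $\cB$ to $\cA$ by the formula $A=YMY^{-1}+EA_1$, where $Y\in\cU$. By Hensel's lemma, any lift of $\xi_0$ to a matrix over a complete local ring is uniquely of the form $YMY^{-1}$, with $Y\in\cU$ lifting $1$ and $M\in\fh$ lifting $\xi_0$.
\end{para}

\begin{para}\label{para:family}
Let $\cB^\circ\subset\cB[1/p]$ be the dense open subset where the numbers $\zeta_i=1-p\xi_i$ are nonzero, and where $\zeta_i\ne q^j\zeta_{i'}$ whenever $i,i'$ lie in different blocks and $|j|\le h$. Fix a point of $\cB^\circ$ over an algebraically closed field $C$, and let $\gamma$ act with matrix $G=1+uA$. We make two choices.

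First, the eigenspaces of $\gamma$ on $C[u]^n/E$ lift uniquely to eigenspaces in $C[u]^n/E^{h+1}$. Choose a basis $(v_i)$ of their sum, with $\gamma v_i=\zeta_iv_i$. Let $N\subseteq C[u]^n$ be the preimage of the submodule generated by the $E^{a_i}v_i$.

Second, let $\Xi\in1+u\Mat_n(C[[u]])$ be the unique solution of $G\gamma(\Xi)=\Xi$, and choose $g\in\GL_n(C)$.

Let $\Lambda\in\Gr(C)$ be the lattice which equals
\[
\varphi^*N\ \text{ along }\varphi(E)=0,\qquad\quad \varphi(\Xi)\,g\,E^{-\mu^\circ}C[[E]]^n\ \text{ at }E=0.
\]
By \ref{para:bounds}, the second lattice depends only on $\Xi$ modulo $u^p$. The possible $N$ correspond to full flags in the eigenspaces, and the possible lattices at $E$ to flags of type $\mu^\circ$. So the possible $\Lambda$ form an irreducible projective variety of dimension $\binom n2$.

As the point of $\cB^\circ$ varies, we obtain an irreducible closed subvariety $\cT^\circ\subset\cB^\circ\times\Gr$. Let $\cT$ be its closure in $\cB\times\Gr$. It is integral and flat over $\cO$, of relative dimension $d+c+\binom n2$.

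On $\cT^\circ$, the lattice $\Lambda$ contains $\varphi(E)^hC[u]^n$ and is stable under the action of $\gamma$ with matrix $\varphi(G)$. It is also stable under $\Theta$, as $u$ is invertible modulo $\Pi$ in characteristic zero. Containment and $\Theta$-stability are closed conditions, so they hold on $\cT$.
\end{para}

\subsection{A section modulo $p$}

\begin{prop}\label{prop:zero}
Let $y\in\cB(\Fpbar)$ be any point at which $Y=1$ and $A_1$ has coefficients in $\fh$. Then $(y,\overline\Lambda)\in\cT$.
\end{prop}

\begin{proof}
Conjugation by $H$ preserves $\cT$ and $\overline\Lambda$, and $\cT$ is closed. We may therefore assume that $M=\xi$, with $\xi_i-\xi_{i'}\notin\F_p$ for $i,i'$ in different blocks. Lift $y$ to a $\Zpbar$-point of the same shape, so that $A=\xi+EA_1$ has coefficients in $\fh$. Its generic fibre lies in $\cB^\circ$. We will make the choices of \ref{para:family} so that $\Lambda$ reduces to $\overline\Lambda$.

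\emph{Step 1: the coordinate $v=u/p$.} Put $t=1+v=E/p$. By \eqref{eq:gamma}, the operator $(\gamma-1)/p$ is integral on both $\Zpbar[v]^n/v^p$ and $\Zpbar[v]^n/t^{h+1}$. Its reduction is
\[
-v(t\partial-\xi).
\]
On the first module its diagonal entry on $v^j$ is $-j$, which is nonzero for $0<j<p$. So $\Xi$ is integral modulo $v^p$, and reduces to $t^\xi$.

On the second module its diagonal entry on $t^je_i$ is $j-\xi_i$. This element determines both $j$ and the block of $i$. So the eigenspaces of \ref{para:family} are integral direct summands whose formation commutes with reduction. We may thus choose integral $v_i$ reducing to unit multiples of $e_i$. In the coordinate $v$, the lattice $N$ then reduces to $\bigoplus t^{a_i}\Fpbar[v]e_i$.

\emph{Step 2: the coordinate $z=E/\varpi$, where $\varpi^p=p$.} We have $\varphi(v)=z^{p-1}(z-\varpi^{p-1})$, which reduces to $z^p$. The polynomials $z$ and $\varphi(t)$ are comaximal, and $z^{p(p-1)}$ divides $\varphi(v)^p$. Take $g\in\GL_n(\Zpbar)$. By Step 1 and \ref{para:bounds}, the reduction $\Lambda_z$ of $\Lambda$ in the coordinate $z$ consists of the $f\in\Fpbar[z^{\pm1}]^n$ such that
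\[
(1+z^p)^{a_i}\mid f_i\ \text{ for all }i,\qquad f\in(1+z^p)^\xi\,\overline g\,z^{-\mu^\circ}\,\Fpbar[[z]]^n .
\]
We claim that, for general $\overline g$, no nonzero $f\in\Lambda_z$ has $\deg f_i<-b_i$ for all $i$.

All these conditions respect the grading by exponents modulo $p$. So we may assume that $f=z^rf'(z^p)$ with $0\le r<p$. Write $\kappa=\kappa^{(r)}$, $\nu=\nu^{(r)}$ and $\beta=\kappa-a$, and rename $z^p$ as $v$. The conditions on $f'$ are
\[
t^{a_i}\mid f'_i,\qquad \deg f'_i<-\beta_i,\qquad \operatorname{ord}_v\phi_j(t^{-\xi}f')\ge-\nu_j .
\]
They say that the vector with entries $v^{\nu_1}t^{\beta_i-\nu_1}f'_i$ satisfies \eqref{eq:interp}, with $\eta_i=\nu_1-\beta_i-\xi_i$. The claim now follows from the branching condition and Proposition~\ref{prop:interp}, applied for each $r$.

\emph{Step 3: rescaling.} Fix such a $g$, and put $D_i=m(p+1)-b_i$. For each $r$, the entries of $\kappa^{(r)}$ and of $\nu^{(r)}$ have the same sum. Summing over $r$ gives $\sum(b_i+pa_i)=\sum\mu_i^\circ$. So $\Pi^m\Lambda$ has codimension $\sum D_i$ in $\overline\Q_p[z]^n$.

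By Step 2, its reduction in the coordinate $z$ is complementary to the span of the $z^je_i$ with $j<D_i$. Hence $\Pi^m\Lambda$ contains vectors
\[
z^{D_i}e_i+\sum_{i'}\sum_{j<D_{i'}}c_{ii'j}\,z^je_{i'},\qquad c_{ii'j}\in\Zpbar .
\]
The matrix $\operatorname{diag}(\varpi^{D_i})$ is central in $H$, so it commutes with $\gamma$. It therefore carries $\Lambda$ to another lattice $\Lambda'$ in the same fibre of $\cT^\circ$. It carries the displayed vectors to elements of $\Zpbar[E]^n$ which reduce to $u^{D_i}e_i$. Comparing codimensions, we see that $\Lambda'$ reduces to $\overline\Lambda$ in $\Gr$.
\end{proof}

\subsection{Fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\emph{Step 1: the prime $\fp$.} The matrix $\overline P$ is the product of a constant matrix normalizing $H$ and the central element $u^b$. So in characteristic $p$, the map $\Psi_{\overline P}$ preserves $\fh[[u]]$, is a $u$-adic contraction on it, and takes values congruent to $\xi_0$ modulo $u$.

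Let $M$ be the universal matrix over $B/p$. There is thus a unique $A\in\fh\otimes(B/p)[[u]]$ with
\begin{equation}\label{eq:section}
A-M=\Psi_{\overline P}(A)-\xi_0 .
\end{equation}
It lifts $\overline A$. Together with $Y=1$ and $\Lambda=\overline\Lambda$, it defines a $B/p$-point of $\cB\times\Gr$. This point lies on $\cT$, by Proposition~\ref{prop:zero} and because $B/p$ is reduced. Let $y_0\in\cT(\F)$ be the image of the closed point. Sending $Z_0$ and $Z_1$ to zero, we get a surjection
\[
\widehat\cO_{\cT,y_0}[[Z_0,Z_1]]\longrightarrow B/p .
\]
Choose a minimal prime inside the kernel, and let $R$ be the normalization of the quotient by it. Let $\fp$ be a prime of $R$ above the kernel. By excellence, $R$ is an $\cO$-flat complete local domain with
\[
\dim R=1+d+c+\tbinom n2+2n^2 .
\]
It is finite over the ring $R_0$ of \S\ref{ss:bound}. The structure map $s:B\to R$ induces a finite injection $B/p\to R/\fp$.

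\emph{Step 2: the second map.} Over $R$ the matrix $\Psi_P(A)$ is integral, by \ref{para:family}. Write it modulo $J$ as $Y'M'Y'^{-1}+EA_1'$, with $Y'\in\cU$ lifting $1$ and $M'\in\fh$ lifting $\xi_0$.

The generic point of $\Spec R$ maps into $\cT^\circ$. There, by \ref{para:graded}, the matrix $M'$ is semisimple with eigenvalues $\xi_i'=(1-q^{-\mu_i^\circ})/p$. These satisfy $\xi'_i\equiv-x_i\pmod p$, so $M'$ is conjugate to $\xi'$ under $H$. Hence $(M',\xi')$ is a point of $\cS$ over the fraction field of $R$. It is an $R$-point, because $R$ is normal and $\cS$ is finite over $\fh\times\fz$.

Modulo $\fp$ we have $P=\overline P$ and $(M',\xi')=(\xi_0,\xi_0)$. So this point defines a local map $t:B\to R$ with $t(\mathfrak m_B)\subseteq\fp$. By \eqref{eq:section}, the $c$ coordinates of $(Y'-Y,\,A_1'-A_1)$ lie in $\fp$. Let $I$ be the ideal generated by these coordinates and by all the $s(f)-t(f)$. Over $R/I$ we have $\Psi_P(A)\equiv A\pmod J$ and $\xi=\xi'$.

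\emph{Step 3: a point in characteristic zero.} Suppose that $I$ contains a power of $p$. Then Lemma~\ref{lem:height} gives
\[
\dim R/I\ge1+\tbinom n2+2n^2 .
\]
But $R/I$ is finite over the image of $R_0$, and Proposition~\ref{prop:bound} applies to that image modulo $p$. This is a contradiction. So there is a local map $R/I\to\cO'$, where $\cO'$ is the ring of integers of a finite extension of $\Q_p$.

By Lemma~\ref{lem:trunc}, we obtain a $\gamma$-module $N^\circ=S_{\cO'}^n$ with a commuting Frobenius of matrix $P$. Its \'etale $(\varphi,\Gamma)$-module lifts $D$, and so corresponds to a lift $\rho$ of $\rhobar$.

\emph{Step 4: $\rho$ is crystalline of weight $\mu$.} At our point $\zeta_i=q^{-\mu_i^\circ}$. By separation its generic fibre lies over $\cB^\circ$, and hence in $\cT^\circ$. After enlarging $\cO'$, it therefore comes with a submodule as in \ref{para:family}. Let $N\subseteq N^\circ$ be the corresponding submodule with $N^\circ/N$ free over $\cO'$ and killed by $E^h$.

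The module $N$ is free and stable under $\gamma$. It is stable under $\Theta$, since $u$ is injective on $N^\circ/N$. So $N$ is a $\gamma$-module. The free modules $\varphi^*N$ and $\Lambda=P^{-1}N^\circ$ agree at every height one prime other than $(E)$. Thus $P$ identifies $\varphi^*N[1/E]$ with $N^\circ[1/E]=N[1/E]$, and $N$ is a Wach module for $\rho$.

Finally, $\gamma$ acts on $(N/E)[1/p]$ with eigenvalues $q^{a_i}\zeta_i=q^{-\mu_i}$. By \ref{para:berger}, $\rho$ is crystalline with Hodge--Tate weights $\mu$.
\end{proof}

\section{Linkage and Serre weights}\label{sec:serre}

We recall the notation of \cite{BGK}. One writes $\lambda\uparrow\mu$ if $\mu$ is obtained from $\lambda$ by a sequence of moves
\[
(\lambda_i,\lambda_j)\longmapsto(\lambda_j+pc,\ \lambda_i-pc),\qquad i<j,\quad c\in\Z,\quad \lambda_j+pc\ge\lambda_i .
\]
Given $\lambda$ and $w$, let $\widetilde x\in\Z_{(p)}^n$ be the solution of $\lambda=pw\widetilde x-\widetilde x$. Then $\tau(\lambda,w)=\bigoplus_i\omega_f^{-(p^f-1)\widetilde x_i}$; see \cite[\S5.3]{BGK}.

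\begin{prop}\label{prop:converse}
Let $\mu_1>\dots>\mu_n\ge0$, put $h=\lfloor\mu_1/(p-1)\rfloor$, and let $\rhobar$ be $h$-separated. Suppose either that $\mu_i-\mu_{i+1}\le p$ for all $i$, or that $\mu_i-\mu_{i+1}>h$ for all $i$. Then $\rhobar$ has a crystalline lift with weights $\mu$ if and only if \eqref{eq:BGK} holds.
\end{prop}

\begin{proof}
Necessity is the theorem of \cite{BGK}. Assume \eqref{eq:BGK}. By Theorem~\ref{thm:main}(2), it is enough to verify the branching condition.

The entries of $\widetilde x=\sum_{j\ge1}p^{-j}w^{-j}\lambda$ lie in $[0,\mu_1/(p-1)]$. Their fractional parts are the exponents of $\rhobar$, and $\lambda\equiv-\widetilde x\pmod p$. By separation,
\[
\lambda^\circ=\lambda+\lfloor\widetilde x\rfloor=\lfloor pw\widetilde x\rfloor .
\]
Modulo $p$, the vector $\mu$ is a permutation of $\lambda$. So the exponents can be numbered with $\mu^\circ\equiv-x$, and then $x+a$ is a permutation of $\widetilde x$.

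Fix $r$, and put $\psi(c)=\lfloor(c^\circ+r)/p\rfloor$. Then $\nu^{(r)}=\psi(\mu)$, and $\kappa^{(r)}$ is a permutation of $\psi(\lambda)$. The function $\psi$ is nondecreasing, and $\psi(c+p)=\psi(c)+1$. So each move in the definition of $\uparrow$ changes $\psi(\lambda)$ by a nonnegative multiple of a positive root. Hence $\psi(\lambda)\le\psi(\mu)$ in the dominance order, and $\kappa^{(r)}$ is a weight of $V(\nu^{(r)})$.

If all the gaps of $\mu$ exceed $h$, then $L$ is a torus and we are done. If they are all at most $p$, then the gaps of $\nu^{(r)}$ are at most $1$, and Lemma~\ref{lem:git}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
Separation implies $n<p$. Every Serre weight has a representative with $0\le\mu_n\le p-2$. Then $\mu_1\le np-2$, so $h\le n$. Now apply Proposition~\ref{prop:converse}.
\end{proof}

When $\mu$ has both large and small gaps, the Levi subgroup matters.

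\begin{example}\label{ex:fail}
Let $p\ge7$, let $\rhobar=(\omega_1^{-2})^{\oplus3}$, and let $\mu=(3p+2,1,0)$. We have
\[
(2p,\,p+1,\,2)\uparrow(2p,\,p+2,\,1)\uparrow(2p+1,\,p+2,\,0)\uparrow\mu,
\]
and $\rhobar|_{I_{\Q_p}}\cong\tau((2p,p+1,2),1)$. So \eqref{eq:BGK} holds.

Here $h=3$, $\mu^\circ=(3p+2,2,2)$, $a=(0,1,2)$ and $L=\GL_1\times\GL_2$. The constituents of $V(\nu^{(0)})=\operatorname{Sym}^3$ under $L$ are the $V_L(3-j,j,0)$ with $0\le j\le3$. None of these is $V_L(0,1,2)$. By Theorem~\ref{thm:main}(1), $\rhobar$ has no crystalline lift with weights $\mu$.
\end{example}

\end{document}
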